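\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hausdim}{\dim_{\mathbf{H}}}

\title{A Short Construction of Sets Avoiding Rough Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a family of $n$-tuples of distinct points in $\RR^d$ is a countable
union of sets of lower Minkowski dimension at most $s$, where $s \geq d$.
Denson, Pramanik and Zahl proved that some set of Hausdorff dimension at least
$(nd-s)/(n-1)$ contains none of these tuples. We give a short proof. In a
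random Cantor set of any smaller dimension, a first moment estimate shows that
the points belonging to forbidden tuples form a null set, which can be
discarded all at once. Nesting such Cantor sets gives the endpoint. The proof
only requires the family to have Hausdorff dimension at most $s$, and it
produces a compact set.
\end{abstract}

\section{Introduction}

This note concerns the following question:
\begin{center}
\emph{If few tuples of points are forbidden, how large a set can we find\\
that contains none of them?}
\end{center}
The forbidden tuples might be the zeros of a smooth function, or the pairs
whose sum lies in a given fractal. The main theorem of Denson's thesis
\cite{Thesis}, obtained jointly with Pramanik and Zahl \cite{DPZ}, gives an
answer that depends only on the dimension $s$ of the forbidden family. For
$n$-tuples in $\RR^d$, Hausdorff dimension $(nd-s)/(n-1)$ can be achieved.

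Our proof makes the following count rigorous. Let $E \subset \RR^d$ be a
random set of dimension $u$. Each of the $n$ conditions $x_i \in E$ costs
$d-u$ dimensions, so the forbidden tuples in $E^n$ should have dimension at
most $s-n(d-u)$. This number is less than $u$ exactly when
$u < (nd-s)/(n-1)$. In that range we can remove every point of every forbidden
tuple without lowering the dimension of $E$.

Section \ref{sec:background} fixes notation, and Section \ref{sec:related}
describes earlier results and the ideas we borrow. The whole proof is in
Section \ref{sec:main}. Section \ref{sec:applications} applies it to sum sets.

\section{Background}\label{sec:background}

Fix integers $d \geq 1$ and $n \geq 2$. As in \cite{Thesis}, we write
$\C^n(\RR^d)$ for the set of $n$-tuples of distinct points of $\RR^d$, and
call its subsets \emph{configurations}. A set $X \subset \RR^d$ \emph{avoids}
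a configuration $\C$ if $X^n \cap \C = \emptyset$.

Our dyadic cubes are half-open and contained in a unit cube $[0,1)^N$. Those of
\emph{generation} $k \geq 0$ have sidelength $l(Q) = 2^{-k}$ and partition
$[0,1)^N$. Each has $2^N$ \emph{children} in the next generation. A dyadic cube
in $[0,1)^{dn}$ is a product $Q_1 \times \dots \times Q_n$ of dyadic cubes in
$[0,1)^d$ of the same generation.

For $F \subset [0,1)^N$, the Hausdorff dimension $\hausdim(F)$ is the infimum
of those $\sigma > 0$ for which $F$ has dyadic covers with $\sum l(Q)^\sigma$
arbitrarily small. Every $\sigma > \hausdim(F)$ has this property. We use
three elementary facts \cite{Falconer}: the dimension of a countable union is
the supremum of the dimensions of its pieces, projections do not increase
Hausdorff dimension, and Hausdorff dimension is at most lower Minkowski
dimension.

\section{Related Work}\label{sec:related}

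\subsection{Denson/Pramanik/Zahl: Rough Configurations}

Keleti \cite{Keleti}, M\'ath\'e \cite{Mathe}, and Fraser and Pramanik
\cite{FP} constructed large sets avoiding linear, polynomial, and smooth
configurations, respectively. The following result, from
\cite[Chapter 4]{Thesis} and \cite[Theorem 1]{DPZ}, assumes no regularity.

\begin{theorem}[Denson, Pramanik and Zahl]\label{thm:DPZ}
If $s \geq d$, and $\C \subset \C^n(\RR^d)$ is a union of countably many
bounded sets of lower Minkowski dimension at most $s$, then $\C$ is avoided by
some $X \subset [0,1]^d$ with $\hausdim(X) \geq (nd-s)/(n-1)$.
\end{theorem}

The original proof covers $\C$ infinitely often along a rapidly decreasing
sequence of scales, and places an intermediate scale between each consecutive
pair. At every stage it selects cubes at random and deletes one cube from each
forbidden tuple. It then estimates a measure on the limit set in the ranges
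between these scales. Denson later gave a Baire category version \cite{Salem},
which yields Salem sets but has $n-1/2$ in place of $n-1$ for general rough
configurations.

We keep from \cite{DPZ} the principle of random selection followed by deletion,
which is the alteration method of combinatorics \cite[Chapter 3]{AS}. The
simplification comes from deleting \emph{after} passing to the limit. The
random sets then depend on $\C$ only through the number $s$. No scales have to
be adapted to $\C$, no deletion has to be controlled inside an induction, and
the mass of every cube is given by a formula.

\subsection{Shmerkin/Suomala: Patterns in Random Fractals}

The closest precedent for our argument is \cite{SS}. For several classes of
algebraic patterns, such as homothetic copies, distances and angles, Shmerkin
and Suomala found the dimension at or below which fractal percolation has a
pattern-free subset of full measure. Their thresholds are instances of
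$(nd-s)/(n-1)$. The idea of removing a null set from a random fractal is thus
already present in their work, as is the standard coupling of percolation sets
into an increasing family. We observe that the removal needs no structure on
the configuration, and that such a coupling gives the endpoint in this
generality.

Our Cantor sets are randomized versions of the usual sets defined by digit
restrictions \cite[Chapter 1]{BP}. Lemma \ref{lem:tuples} adapts to Cartesian
powers the classical first moment bound for the intersection of a random Cantor
set with a fixed set; see \cite{Hawkes} and \cite[Section 6]{Chen}. We prove
everything we need about these sets.

\section{Avoiding Rough Configurations}\label{sec:main}

\begin{theorem}\label{thm:main}
If $s \geq d$, and $\C \subset \C^n(\RR^d)$ satisfies $\hausdim(\C) \leq s$,
then $\C$ is avoided by a compact set $X \subset [0,1]^d$ with
\[ \hausdim(X) \geq t := \frac{nd-s}{n-1}. \]
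\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item The configuration in Theorem \ref{thm:DPZ} has Hausdorff dimension at
most $s$, so Theorem \ref{thm:main} contains Theorem \ref{thm:DPZ}.

\item The new hypothesis is strictly weaker when $s < nd$. A configuration as
in Theorem \ref{thm:DPZ} is then meager, whereas there are dense $G_\delta$
configurations of Hausdorff dimension zero.

\item If $s \geq nd$, a single point will do for $X$. From now on we assume
$d \leq s < nd$, so that $0 < t \leq d$.
\end{enumerate}
\end{remarks}

\subsection{Random Cantor Sets}

Let every dyadic cube in $[0,1)^d$ choose one of its $2^d$ children as its
\emph{heir}, uniformly at random and independently of all other cubes.

Given a set $A$ of positive integers, we keep all children in the generations
belonging to $A$, and only heirs in the other generations. Precisely, a cube
$Q$ of generation $k$ \emph{survives} if, for each
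$i \in \{1,\dots,k\} \setminus A$, the cube of generation $i$ containing $Q$ is
an heir. Let $E_A$ be the Borel set of points that lie in a surviving cube of
every generation. The same heirs are used for all $A$, so
\begin{equation}\label{eq:nested}
A \subset A' \quad \text{implies} \quad E_A \subset E_{A'}.
\end{equation}
In the next two lemmas, $A$ is a fixed set of density $u/d$, where
$0 < u \leq d$. That is, $a_k = \#(A \cap [1,k])$ satisfies
$d a_k = uk + o(k)$.

\begin{lemma}\label{lem:measure}
For every choice of heirs there is a Borel probability measure $\mu_A$ on $E_A$
such that
\begin{enumerate}
\item[\textup{(A)}] every dyadic cube meeting $E_A$ has positive measure;
\item[\textup{(B)}] every set $F \subset [0,1)^d$ with $\hausdim(F) < u$ has
outer measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
With the heirs fixed, walk down from $[0,1)^d$, moving at step $k$ to a
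uniformly random child if $k \in A$, and to the heir otherwise. As $A$ is
infinite, the walk almost surely moves infinitely often to the child at the
lower corner, whose closure lies inside its parent. The cubes visited then have
exactly one common point, and it belongs to $E_A$. Let $\mu_A$ be the
distribution of this point. For $Q$ of generation $k$,
\[ \mu_A(Q) = \begin{cases} 2^{-d a_k} & \text{if $Q$ survives}, \\
0 & \text{otherwise}. \end{cases} \]
This gives (A). For (B), choose $v$ with $\hausdim(F) < v < u$. The formula
shows that $\mu_A(Q) \leq C\, l(Q)^v$ for a constant $C$ and all dyadic $Q$,
and $F$ has dyadic covers with $\sum l(Q)^v$ arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:tuples}
Almost surely, $\hausdim(E_A^n \cap \C) \leq \max\{0,\, s-n(d-u)\}$.
\end{lemma}

\begin{proof}
Let $\C_m$ consist of the tuples in $\C \cap [0,1)^{dn}$ whose entries lie in
$n$ different cubes of generation $m$. These sets exhaust
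$\C \cap [0,1)^{dn}$. It therefore suffices to fix $m$ and a rational
$v > \max\{0, s-n(d-u)\}$, and to prove that
$\hausdim(E_A^n \cap \C_m) \leq v$ almost surely. Choose $\sigma$ with
$s < \sigma < v+n(d-u)$.

Let $Q = Q_1 \times \dots \times Q_n$ be a dyadic cube of generation $k$ that
meets $\C_m$, and say that $Q$ survives if all its factors do. For each
$i \notin A$ with $m < i \leq k$, the factors lie in $n$ different cubes of
generation $i-1$. For $Q$ to survive, each of those cubes must choose a
prescribed heir. Altogether this prescribes at least $n(k-m-a_k)$ independent
choices, so
\[ \PP(Q \text{ survives}) \leq 2^{-dn(k-m-a_k)}
= 2^{dnm}\, 2^{-kn(d-u)+o(k)}. \]
(The bound is trivial if $k \leq m$.) By the choice of $\sigma$, there is a
constant $C$, independent of $Q$, such that
\begin{equation}\label{eq:moment}
l(Q)^v\, \PP(Q \text{ survives}) \leq C\, l(Q)^\sigma.
\end{equation}

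Since $\sigma > s$, for each $r \geq 1$ we can fix a non-random cover
$\mathcal{U}_r$ of $\C_m$, by dyadic cubes meeting $\C_m$, with
$\sum_{Q \in \mathcal{U}_r} l(Q)^\sigma \leq 2^{-r}$. The surviving cubes of
$\mathcal{U}_r$ cover $E_A^n \cap \C_m$. Let $W_r$ be the sum of $l(Q)^v$ over
these surviving cubes. By \eqref{eq:moment}, $\EE(\sum_r W_r) \leq C$. Hence
almost surely $W_r \to 0$, and then $\hausdim(E_A^n \cap \C_m) \leq v$.
\end{proof}

\subsection{Deletion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j \geq 1$, put $u_j = (1-2^{-j})t$ and
\[ A_j = \{ \lceil id/t \rceil : i \geq 1,\ 2^j \nmid i \}. \]
The sets $A_j$ increase with $j$, and $A_j$ has density $u_j/d$ because
$d/t \geq 1$. Fix a choice of heirs for which the conclusion of Lemma
\ref{lem:tuples} holds for every $A_j$. Write $E_j = E_{A_j}$ and
$\mu_j = \mu_{A_j}$.

Let $B_j \subset \RR^d$ be the set of all entries of tuples in
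$E_j^n \cap \C$. It is the union of $n$ projections of $E_j^n \cap \C$. Since
$0 < u_j < t$,
\[ \hausdim(B_j) \leq \max\{0,\, s-n(d-u_j)\} < u_j. \]
By Lemma \ref{lem:measure}(B), $B_j$ is $\mu_j$-null. So $E_j \setminus B_j$
has full $\mu_j$-measure, and by (B) again it has dimension at least $u_j$.
Thus
\[ Y = \bigcup_{j \geq 1} (E_j \setminus B_j) \]
has Hausdorff dimension at least $t$.

Suppose that $(x_1,\dots,x_n) \in \C$, with
$x_i \in E_{j_i} \setminus B_{j_i}$ for each $i$. Let $j$ be the largest of the
indices $j_i$. By \eqref{eq:nested} the tuple lies in $E_j^n$, so all its
entries lie in $B_j$. This is false for an entry with $j_i = j$. Hence $Y$
avoids $\C$, which already proves Theorem \ref{thm:DPZ}.

To get a compact set, pick $x_0 \in E_1 \setminus B_1$, and let $I_j$ be the
cube of generation $j$ containing $x_0$. As $x_0 \in E_j$, Lemma
\ref{lem:measure}(A) gives $\mu_j(I_j) > 0$. By inner regularity there is a
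compact set $K_j \subset I_j \cap (E_j \setminus B_j)$ with $\mu_j(K_j) > 0$,
and so $\hausdim(K_j) \geq u_j$. The cubes $I_j$ shrink to $x_0$. Therefore
$X = \{x_0\} \cup \bigcup_j K_j$ is a compact subset of $Y$ of dimension at
least $t$.
\end{proof}

\section{Applications}\label{sec:applications}

In the sum set theorem of \cite[Chapter 5]{Thesis}, the Minkowski dimension
hypothesis can now be replaced by a bound on Hausdorff dimension.

\begin{corollary}
If $Z \subset \RR^d$ and $\hausdim(Z) = \beta < d$, then there is a compact set
$X \subset [0,1]^d$ with $\hausdim(X) \geq d-\beta$ and
$(X+X) \cap Z = \emptyset$.
\end{corollary}

\begin{proof}
We use the reduction from \cite{Thesis}. Let $\C$ be the set of pairs $(x,y)$
with $x \neq y$ such that $x+y \in Z$ or $2x \in Z$. It is covered by two
linear images of $Z \times \RR^d$, so $\hausdim(\C) \leq \beta+d$. Theorem
\ref{thm:main}, with $n = 2$, gives a compact set $X$ of dimension at least
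$d-\beta$ that avoids $\C$. Then $x+y \notin Z$ for distinct $x,y \in X$. Since
$X$ has more than one point, we also have $2x \notin Z$ for every $x \in X$.
\end{proof}

\end{document}
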